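\documentclass[a4paper,12pt]{amsproc}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}

\newcommand{\norm}[1]{\lvert#1\rvert}
\newcommand{\gen}[1]{\langle#1\rangle}
\newcommand{\freegrp}{\mathbf F}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title[Transitivity of word maps]{A short proof of transitivity for word maps on linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bradford, Schneider and Thom that a word with constants in $\GL(V)$ can be made to take prescribed values on linearly independent vectors, provided its critical constants are far from the scalars.

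The proof is an induction on the number of constants and rests on the fact that a vector space is not the union of two proper subspaces. It works over every field and in every dimension, and it applies to systems of words, for which the resulting bound is optimal.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $G$ be a group and let $\freegrp_r$ be free on $x_1,\dots,x_r$. An element $w\in G\ast\freegrp_r$ is a \emph{word with constants}. Substituting group elements for the variables turns it into a \emph{word map} $G^r\to G$, and a non-trivial word whose only value is the identity is a \emph{mixed identity}. A constant of $w$ is \emph{critical} if it stands between a variable and its inverse. When such a constant is close to the centre, its two neighbours almost cancel, and the image of the word map may be small.

Schneider and Thom \cite{ST} showed that, in symmetric groups, the image has large diameter as soon as the critical constants are large compared with the length of the word. Bradford, Schneider and Thom proved a linear counterpart \cite[Theorem~1]{BST}, which is Theorem~\ref{thm:main} below. They treat spaces of at most countable dimension over finite fields and finite-dimensional complex spaces. From it they derive lower bounds on the length of non-singular mixed identities of $\PSL_n(q)$ and a linear version of the Hull--Osin dichotomy \cite{HO}.

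Their proof follows $d$ vectors through the word. The intermediate vectors are chosen in lexicographic order, with the help of a triply indexed family of subspaces and of further subspaces which keep room for the prescribed values. At a critical constant the argument splits into three: a count involving eigenvalue multiplicities over $\mathbb F_q$, a dimension estimate for an algebraic family of subspaces over $\mathbb C$, and a covering argument in infinite dimension. Bradford, Ersoy, Schneider and Thom \cite[Section~3]{BEST} have since adapted this scheme, with the eigenvalue count, to the other finite classical groups. Different methods are used by Marimon and Pinsker \cite{MP}, who show that infinite-dimensional general linear groups have only singular mixed identities, and by Alekseev and Schneider \cite{AS}, who bound the dimension of word images in algebraic groups.

In this article we simplify the proof of Theorem~\ref{thm:main} in two ways. First, we pass to systems of equations $u.w=v$ in which the words may differ, see Theorem~\ref{thm:systems}. Cutting one equation at one constant gives another such system, so there is a direct induction, and the ordering and the auxiliary families of subspaces disappear. Second, the three arguments at a critical constant are replaced by Lemma~\ref{lem:pair}, whose proof takes a few lines over any field.

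The plan of keeping intermediate vectors independent and using transitivity only at the end is that of \cite{BST}, and counting the occurrences of each variable separately is as in \cite{BEST}. Shortening equations by introducing new unknowns is a standard device. Lemma~\ref{lem:pair} is a relative form of the familiar fact that a linear map is scalar if every non-zero vector is an eigenvector. Statements of this kind are well known in the theory of locally linearly dependent operators, see Amitsur \cite{Am} and Bre\v{s}ar--\v{S}emrl \cite{BS}, and we claim no novelty for it. None of the cited results is used in our proofs.

Section~\ref{sec:basics} fixes the notation, Section~\ref{sec:main} contains the whole proof, and Section~\ref{sec:cons} records two consequences over arbitrary fields.

\section{Notation and basic notions}\label{sec:basics}

Throughout, $V$ is a vector space of any dimension over any field $K$, and $\GL(V)$ acts from the right. Dimensions and ranks take values in $\mathbb N\cup\{\infty\}$. The \emph{projective rank seminorm} of $c\in\GL(V)$ is
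$$
\norm{c}\coloneqq\min_{\lambda\in K^\times}\rk(c-\lambda),
$$
and diameters refer to the pseudometric $\norm{g^{-1}g'}$. Since $\norm{c}\leq\dim(V)=\rk(c)$, the inequality $\rk(c-\lambda)\geq\norm{c}$ holds for $\lambda=0$ as well.

The \emph{letters} are the symbols $x_1^{\pm1},\dots,x_r^{\pm1}$. From now on, a \emph{word} of \emph{length} $l\geq1$ is an expression
$$
w=a_1c_1a_2\cdots c_{l-1}a_l
$$
with letters $a_j$ and \emph{constants} $c_j\in\GL(V)$. Constants may be trivial, and we do not need $w$ to be reduced. An \emph{occurrence} of the variable $x_k$ is a position $j$ with $a_j=x_k^{\pm1}$. The constant $c_j$ is \emph{critical} if $a_{j+1}=a_j^{-1}$. The \emph{critical length} $\norm{w}_{\rm crit}$ is the minimum of $\diam(\GL(V))$ and the seminorms of the critical constants. In particular, $\norm{w}_{\rm crit}\leq\dim(V)$.

We will use twice that
\begin{equation}\label{eq:union}
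A\cup B\neq V\quad\text{for any two proper subspaces $A,B$ of $V$.}
\end{equation}
Indeed, if $y\notin A$ and $z\notin B$, then one of $y$, $z$, $y+z$ lies outside both.

\section{Equations in linearly transitive groups}\label{sec:main}

\begin{definition}
Let $N\leq\dim(V)$ be a natural number. A subgroup $H\leq\GL(V)$ is \emph{linearly $N$-transitive} if it acts transitively on the linearly independent $N$-tuples of vectors.
\end{definition}

The requirement $N\leq\dim(V)$ is tacit in \cite{BST}; without it the condition would be empty. Extending tuples shows that such a group is linearly $k$-transitive for all $k\leq N$.

The following is \cite[Theorem~1]{BST}, with the restrictions on the field and the dimension removed.

\begin{theorem}\label{thm:main}
Let $H\leq\GL(V)$ be linearly $D$-transitive and let $w=a_1c_1\cdots c_{l-1}a_l$ be a word of length $l\geq2$. Let $(u_1,\dots,u_d)$ and $(v_1,\dots,v_d)$ be linearly independent tuples, whose spans are required to meet trivially in case $a_l=a_1^{-1}$. If
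$$
dl\leq\min\{\norm{w}_{\rm crit}-1,D\},
$$
then there are $h_1,\dots,h_r\in H$ with $u_i.w(h_1,\dots,h_r)=v_i$ for $i=1,\dots,d$.
\end{theorem}

We prepare the proof with a lemma.

\begin{lemma}\label{lem:pair}
Let $c\in\GL(V)$ and let $A$ be a subspace of codimension at least two with $\dim(A)<\norm{c}$. Then there is $y\in V$ such that $y$ and $y.c$ are linearly independent modulo $A$.
\end{lemma}

\begin{proof}
Suppose not, and write $\equiv$ for congruence modulo $A$. Then for each $y\notin A$ there is a scalar $\lambda_y$ with $y.c\equiv\lambda_yy$. Fix $y\notin A$. The subspaces
$$
A+\gen{y}\qquad\text{and}\qquad\{z\in V\mid z.c\equiv\lambda_yz\}
$$
are proper, the first by the codimension of $A$ and the second because $\rk(c-\lambda_y)>\dim(A)$. By \eqref{eq:union}, some $z$ lies outside both. Thus $y$ and $z$ are independent modulo $A$, and $\lambda_z\neq\lambda_y$. But
$$
\lambda_{y+z}(y+z)\equiv(y+z).c\equiv\lambda_yy+\lambda_zz
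$$
forces $\lambda_y=\lambda_{y+z}=\lambda_z$, a contradiction.
\end{proof}

An \emph{equation} is an expression $u.w=v$, where $u,v\in V$ and $w$ is a word. A \emph{system} is a finite list of equations, and a \emph{solution in $H$} is a tuple $(h_1,\dots,h_r)\in H^r$ that satisfies all of them when substituted for the variables.

\begin{definition}
An equation $u.(a_1c_1\cdots c_{l-1}a_l)=v$ has two \emph{ends}: the vector $u$, labelled $a_1$, and the vector $v$, labelled $a_l^{-1}$. For a system $S$ and a letter $a$, let $S_a$ be the list, with repetitions, of all ends labelled $a$. The system is \emph{independent} if every list $S_a$ is linearly independent.
\end{definition}

So the label of an end is the first letter applied to it when the equation is read from that side. Each entry of $S_a$ comes from a first letter equal to $a$ or from a last letter equal to $a^{-1}$, and no position gives two entries. Hence:
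\begin{equation}\label{eq:count}
\begin{gathered}
\text{if each variable occurs at most $N$ times in $S$,}\\
\text{then each list $S_a$ has at most $N$ entries.}
\end{gathered}
\end{equation}

\begin{theorem}\label{thm:systems}
Let $H\leq\GL(V)$ be linearly $N$-transitive. Let $S$ be an independent system in which each variable occurs at most $N$ times and each critical constant $c$ satisfies $\norm{c}\geq N-1$. Then $S$ has a solution in $H$.
\end{theorem}

\begin{proof}
We argue by induction on the number of constants in $S$. If there are none, all words are single letters. The equations involving $x_k$ then ask for an element $h_k\in H$ that maps the list $S_{x_k}$ to the list $S_{x_k^{-1}}$, entry by entry. Both lists are independent and have at most $N$ entries, so $h_k$ exists.

Otherwise, some equation has the form $u.(w'cw'')=v$ with words $w',w''$ and a constant $c$. For $y\in V$, let $S(y)$ be the system in which this equation is replaced by the two equations
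$$
u.w'=y\qquad\text{and}\qquad(y.c).w''=v.
$$
Every solution of $S(y)$ solves $S$. Moreover, $S(y)$ has the same occurrences of variables as $S$, one constant fewer, and no new critical constants. By induction, it suffices to find $y$ such that $S(y)$ is independent.

Let $a^{-1}$ be the last letter of $w'$ and $b$ the first letter of $w''$. The ends of $S(y)$ are those of $S$ together with $y$, labelled $a$, and $y.c$, labelled $b$. Let $A$ and $B$ be the spans of $S_a$ and $S_b$. We bound their dimensions by applying \eqref{eq:count} to $S(y)$, which is legitimate for every $y$.

\emph{Case~1: $a\neq b$.} The two lists gain one entry each, so $A$ and $B$ have dimension at most $N-1<\dim(V)$. By \eqref{eq:union}, there is $y\notin A\cup B.c^{-1}$, and then $S(y)$ is independent.

\emph{Case~2: $a=b$.} The list $S_a$ gains two entries, so $\dim(A)\leq N-2$ and $A$ has codimension at least two. The constant $c$ is critical, so $\norm{c}>\dim(A)$. Lemma~\ref{lem:pair} gives $y$ such that $y$ and $y.c$ are independent modulo $A$, and then $S(y)$ is independent.
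\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the system $u_i.w=v_i$ for $i=1,\dots,d$. Its ends are the $u_i$, labelled $a_1$, and the $v_i$, labelled $a_l^{-1}$. The hypotheses on these vectors say precisely that it is independent. Put $N\coloneqq dl$. Each variable occurs at most $N$ times, each critical constant has seminorm greater than $N$, and $H$ is linearly $N$-transitive since $N\leq D$. Thus Theorem~\ref{thm:systems} applies.
\end{proof}

\begin{remark}
Neither bound in Theorem~\ref{thm:systems} can be lowered. The systems $u_i.x_1=v_i$ for $i=1,\dots,N$ show that linear $N$-transitivity is necessary. For the other bound, let $2\leq N\leq\dim(V)$ and let $c$ be unipotent with $\rk(c-1)=N-2$, so that $\norm{c}=N-2$. Choose a basis $e_1,\dots,e_{N-2}$ of $E\coloneqq V.(c-1)$ and vectors $u,v$ independent modulo $E$. The system
$$
e_i.x_1=e_i\quad(i=1,\dots,N-2),\qquad u.(x_1cx_1^{-1})=v
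$$
is independent, and $x_1$ occurs in it $N$ times. A solution $h\in\GL(V)$ would give $(v-u).h=u.h(c-1)\in E=E.h$, although $v-u\notin E$. We do not claim optimality when all equations involve the same word.
\end{remark}

\section{Diameter of the word image and mixed identities}\label{sec:cons}

The diameter estimate of \cite[Corollary~1]{BST} now holds over every field.

\begin{corollary}
If $\dim(V)=n<\infty$ and $w$ is a word of length $l\geq2$, then
$$
\diam(w(\SL(V)^r))\geq\left\lfloor\frac{\norm{w}_{\rm crit}-1}{l}\right\rfloor\geq\frac{\norm{w}_{\rm crit}}{l}-1.
$$
\end{corollary}

\begin{proof}
Let $d$ be the integer in the middle; we may assume $d\geq1$. As $2d\leq dl\leq n-1$, there are independent vectors $e_1,\dots,e_d,f_1,\dots,f_d$. The group $\SL(V)$ is linearly $(n-1)$-transitive, so Theorem~\ref{thm:main} provides values $g,g'$ of $w$ with $e_i.g=f_i$ and $e_i.g'=e_i+f_i$ for all $i$. For every $\lambda\in K$, the vectors $e_i.(g'-\lambda g)=e_i+(1-\lambda)f_i$ are independent. Hence $\norm{g^{-1}g'}\geq d$.
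\end{proof}

The same is true of the first step in the linear Hull--Osin dichotomy of \cite[Section~4]{BST}, which extracts a small constant from a mixed identity.

\begin{corollary}
Let $w$ be a word of length $l\geq2$ and let $H\leq\GL(V)$ be linearly $l$-transitive. If $w$ takes only one value on $H^r$, then it has a critical constant $c$ with $\norm{c}\leq l-2$.
\end{corollary}

\begin{proof}
Suppose there is no such constant, and let $u,v$ be independent. By Theorem~\ref{thm:systems} with $N=l$, each of the equations $u.w=v$ and $u.w=u+v$ has a solution in $H$. So $w$ takes at least two values.
\end{proof}

\end{document}
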